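\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\abs}[1]{\left|{#1}\right|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{When to Divide and When to Choose: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Bayesian players use divide-and-choose to share $n$ goods whose values are positive and i.i.d.\ across goods. Tucker-Foltz and Zeckhauser proved that the better role depends on $n$. With two goods and independent values it is better to choose. With many goods it is better to divide, even if the players' values are correlated.

We give a short, self-contained proof of both statements. For two goods, we average over interchanging the chooser's two values. For many goods, we bound a weighted sum of the players' gains and show that the divider can claim the whole bound for himself. The argument needs neither the tail assumption in the original theorem nor the bounded values used in its proof, and it identifies both players' limiting utilities.
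\end{abstract}

\section{Introduction}\label{secIntro}

Two heirs have agreed that one of them will sort an estate into two piles and the other will take first pick. Neither knows quite what the other wants. Who should volunteer to do the sorting?

If the estate is just an orchard and a vineyard, dividing is an awkward job. Every acre that the divider adds to the pile he hopes to keep tempts the chooser to take it. If the estate is a library of ten thousand books, matters are different. The divider cannot predict the chooser's opinion of any one book, but he can predict her opinion of half the library quite well. He can keep his favorites and offer her just enough of the rest.

Tucker-Foltz and Zeckhauser \cite[Theorem 5.1]{TZ} showed that this reversal is a general phenomenon. We call their result the \emph{crossover theorem}. It is the main welfare theorem of their paper, and it is the theorem we reprove. (Their algorithms for computing divisions are separate results, which we do not revisit.)

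\subsection{Our contributions}\label{subContributions}

Our proof uses no lemma from \cite{TZ} and no tool beyond the law of large numbers. Section \ref{secModel} sets up the game, and Section \ref{secWelfare} contains the entire argument.

For two goods, the original proof follows the same realized values through both assignments of roles. It distinguishes three cases, according to the players' favorite goods and the divisions each would make, and then argues separately for strictness. In Section \ref{subTwo} we instead bound each role by an explicit product of two expectations. The comparison, strictness included, becomes the inequality $\rho<(1+\rho)/2$ for $\rho<1$.

The larger saving is for many goods. The original proof \cite[Appendix H]{TZ} has two unrelated halves. One constructs a profitable division by pairing up goods. The other controls the chooser's utility by perturbing an optimal division in a single good. The gain from that one good has to outweigh a risk to the whole pile, which calls for exponential concentration, a union bound over the smallest value, and an assumption on the distribution near zero. In Section \ref{subMany} we never examine an optimal division. We show that a threshold rule gives the divider essentially all the gains available to the two players together, so that nothing is left for the chooser. This settles both halves at once, and the extra assumption is no longer needed.

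\subsection{Related work}\label{subRelated}

The proof in \cite{TZ} is the only earlier proof of the crossover theorem that we know. We borrow its encoding of divisions by vectors in $[-1,1]^n$ and its observation that a profitable division should be scaled up until some good is undivided. That paper also describes the shape of optimal two-good divisions, and it explains the limit for uniform values by a threshold rule and the law of large numbers. Our Section \ref{subMany} turns this explanation into a proof for general distributions.

When preferences are known, the divider's advantage is classical; see Crawford \cite{Crawford}, Young \cite{Young}, and Br\^anzei, Caragiannis, Kurokawa, and Procaccia \cite{BCKP}. With additive values, he keeps the goods with the highest ratio of his value to hers and leaves her indifferent. The multiplier that certifies such a rule is familiar from the Neyman--Pearson lemma \cite{NP}. When preferences are private, McAfee \cite{McAfee} found an advantage for the chooser in the related buy-sell game for one asset and money. Bauch and Riedel \cite{BR} extend that comparison to ambiguous beliefs.

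Finally, two ideas in our many-goods argument have counterparts in mechanism design. A seller of many goods can extract almost all surplus by offering a bundle at a slight discount, as shown by Bakos and Brynjolfsson \cite{BB} and Armstrong \cite{Armstrong}. And Jackson and Sonnenschein \cite{JS} determine the limiting payoffs in all equilibria of their linking mechanisms by showing that players can secure payoffs on the Pareto frontier. We apply the same principle to divide-and-choose.

\section{Model}\label{secModel}

We use the model of \cite{TZ}, with lighter notation. The divider (he) has values $x=(x_1,\dots,x_n)$ for $n$ divisible goods, and the chooser (she) has values $y=(y_1,\dots,y_n)$. The pairs $(x_i,y_i)$ are independent copies of a pair $(X,Y)$ of positive random variables with a commonly known distribution. Utilities are additive and players are risk-neutral. Values have finite means, so that ex-ante utilities are finite.\footnote{This is implicit in \cite{TZ}, where the many-goods proof takes all values to lie in $[0,1]$.}

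After seeing $x$, the divider selects a \emph{division} $q\in[-1,1]^n$, which puts the fraction $(1+q_i)/2$ of good $i$ in pile 1 and the rest in pile 2. Renaming the piles replaces $q$ by $-q$. After seeing $y$ and $q$, the chooser takes one pile and leaves him the other. In an \emph{equilibrium}, the chooser responds optimally to every division, and the divider maximizes his expected utility given $x$. As in \cite{TZ}, strategies are pure and each player resolves ties to the other's benefit. Thus an indifferent chooser leaves the divider his preferred pile, and a divider with several optimal divisions selects one that is best for the chooser in expectation.

A player's \emph{margin} is the amount by which that player values the pile received above the other pile. Let $s=1$ if the chooser takes pile 2 and $s=-1$ otherwise. The margins of the divider and the chooser are
\begin{equation}\label{equMargins}
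G^D=s\,(q\cdot x),\qquad G^C=-s\,(q\cdot y)=\abs{q\cdot y}.
\end{equation}
A player's utility is half of that player's value for all the goods, plus half of the margin. The first term does not depend on the role, so comparing roles amounts to comparing expected margins.

Finally, let $M:=\ee[Y\mid X]$ be the divider's estimate of the chooser's value for a good. The \emph{critical ratio} of the good is $X/M$.

\section{Welfare in the two roles}\label{secWelfare}

Call the players $A$ and $B$, and write $a$ and $b$ for their value vectors. There are two games to compare: $(x,y)=(a,b)$ when $A$ divides, and $(x,y)=(b,a)$ when $A$ chooses. The players' values need not have the same distribution. A random variable is \emph{nonconstant} if it is not almost surely equal to a single number.

\begin{theorem}[Crossover theorem]\label{thmCrossover}
Let the pairs $(a_i,b_i)$ be i.i.d., with positive components of finite mean. The following hold for ex-ante expected utilities, whichever equilibria are played.
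\begin{enumerate}[label={(\roman*)}]
\item\label{itmTwo} Suppose $a_i$ and $b_i$ are independent and the critical ratio is nonconstant in each game. For $n=2$, player $A$ is strictly better off as the chooser.
\item\label{itmMany} Suppose the critical ratio is nonconstant in the game where $A$ divides. For all sufficiently large $n$, player $A$ is strictly better off as the divider.
\end{enumerate}
\end{theorem}

The version of part \ref{itmMany} in \cite{TZ} also assumes that $\Pr[b_1\le 8n\exp(-2\varepsilon^2n)]<\varepsilon/n$ for every $\varepsilon>0$ and all large $n$. The hypothesis on critical ratios is stated there without naming a game. For part \ref{itmTwo} it has to be read as applying to both, since the conclusion otherwise fails; see Appendix \ref{appTightness}.

Table \ref{tabUniform} shows what our proof gives when all values are independent and uniform on $[0,1]$. The limits agree with those in \cite{TZ}, and the two-good bounds separate the values $0.264$ and $0.381$ computed there.

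\begin{table}[ht]
\centering
\begin{tabular}{r|c|c}
Expected utility per good & $n=2$ & $n\to\infty$\\\hline
Divider & at most $7/24\approx0.292$ & $3/8$\\
Chooser & at least $5/16\approx0.313$ & $1/4$
\end{tabular}
\caption{\label{tabUniform}Propositions \ref{proTwo} and \ref{proMany} for independent uniform values.}
\end{table}

\subsection{Two goods}\label{subTwo}

For a positive vector $v=(v_1,v_2)$, write
\[
\bar v:=(v_2,v_1),\qquad \delta(v):=\abs{v_1-v_2},\qquad \rho(v):=\frac{\min\{v_1,v_2\}}{\max\{v_1,v_2\}}.
\]
From the divider's point of view, the chooser is as likely to have values $\bar y$ as $y$. He profits only if both types leave him the same pile, and this limits how much he can keep.

\begin{proposition}\label{proTwo}
If $n=2$ and $X$ and $Y$ are independent, then in every equilibrium
\[
\ee[G^D]\le \ee[\rho(y)]\,\ee[\delta(x)]
\qquad\text{and}\qquad
\ee[G^C]\ge \frac{1+\ee[\rho(x)]}{2}\,\ee[\delta(y)].
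\]
\end{proposition}

\begin{proof}
Fix $x$. Since $y$ and $\bar y$ have the same distribution, we may average each margin over these two chooser types without changing its expectation.

Suppose that the divider's averaged margin is positive for some $q$ and $y$. Then $y$ and $\bar y$ take the same pile, for otherwise his two margins would cancel. Call it pile 2, and number the goods so that $q_1\ge q_2$. We have $q\cdot x>0$, $q\cdot y\le0$, and $q\cdot\bar y\le0$. These inequalities force $q_1>0>q_2$ and
\begin{equation}\label{equShape}
q=c\,(r,-1),\qquad\text{where}\quad 0<c\le1\quad\text{and}\quad \rho(x)<r\le\rho(y)\le1.
\end{equation}
His margin is then $c(rx_1-x_2)\le r(x_1-x_2)\le\rho(y)\delta(x)$. A nonpositive averaged margin obeys this bound as well, so taking expectations proves the first inequality.

For the second inequality, it suffices to show that
\begin{equation}\label{equInterim}
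\ee[G^C\mid x]\ge\frac{1+\rho(x)}2\,\ee[\delta(y)].
\end{equation}
If $x_1=x_2$, then (\ref{equShape}) is impossible, so no division has positive expected margin. The division $(1,-1)$ is therefore optimal. It gives the chooser margin $\delta(y)$, so (\ref{equInterim}) follows from the tie-breaking rule.

Otherwise the divider can obtain a positive expected margin. Indeed, say $x_1>x_2$, and let him offer $(t,-1)$ with $\rho(x)<t<1$. He strictly prefers pile 1. At least one of $y$ and $\bar y$ takes pile 2, and both do when $\rho(y)>t$. This event has positive probability, since it occurs whenever the i.i.d.\ values $y_1,y_2$ fall in the same one of the intervals $(t^{k+1},t^k]$, $k\in\mathbb Z$.

Hence his equilibrium division satisfies (\ref{equShape}) for some $y$. Moreover $c=1$, because the division $(r,-1)$ induces the same choices and multiplies his positive expected margin by $1/c$. Now for every $y$, the chooser's averaged margin is
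\[
\frac{\abs{q\cdot y}+\abs{q\cdot\bar y}}2\ \ge\ \frac{\abs{q\cdot(y-\bar y)}}2\ =\ \frac{1+r}2\,\delta(y)\ \ge\ \frac{1+\rho(x)}2\,\delta(y),
\]
which proves (\ref{equInterim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCrossover} part \ref{itmTwo}]
Under independence, the critical ratio is a fixed multiple of the divider's value. So both $a_i$ and $b_i$ are nonconstant, which gives $\delta:=\ee[\delta(a)]>0$ and $\rho:=\ee[\rho(b)]<1$. By Proposition \ref{proTwo}, the expected margin of $A$ is at most $\rho\delta$ as the divider, and at least $\frac{1+\rho}{2}\delta>\rho\delta$ as the chooser.
\end{proof}

\subsection{Many goods}\label{subMany}

We now allow $X$ and $Y$ to be correlated. The divider's natural plan is to keep the goods whose critical ratio exceeds a cutoff, chosen so that the chooser values the piles equally on average.

Accordingly, let $\lambda$ be a median of $X/M$ under the probability measure with density $M/\ee[M]$. Since the ratio is positive, $\lambda>0$. Define
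\[
\varphi(X):=\begin{cases}1&\text{if }X>\lambda M,\\ \theta&\text{if }X=\lambda M,\\ -1&\text{if }X<\lambda M,\end{cases}
\qquad\qquad V:=\ee\abs{X-\lambda M}.
\]
By the definition of a median, $\ee[\varphi(X)M]$ is nonnegative for $\theta=1$ and nonpositive for $\theta=-1$. Fix $\theta\in[-1,1]$ making it zero. Then
\begin{equation}\label{equBalanced}
\ee[\varphi(X)Y]=0,\qquad \ee[\varphi(X)X]=\ee[\varphi(X)(X-\lambda M)]=V.
\end{equation}

We need one routine estimate, which says that the divider's forecasting errors average out. Write $m_i:=\ee[y_i\mid x_i]$, so that $m=\ee[y\mid x]$.

\begin{lemma}\label{lemNoise}
Uniformly over all divider strategies $q=q(x)$, we have $\ee\abs{q\cdot(y-m)}=o(n)$.
\end{lemma}

\begin{proof}
Split $y_i=\min\{y_i,K\}+(y_i-K)_+$, and center each part at its conditional mean given $x$. Given $x$, the vector $q$ is fixed and the first parts are independent with variances at most $K^2$. Applying Cauchy--Schwarz to the first parts and the triangle inequality to the second parts gives
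\[
\ee\abs{q\cdot(y-m)}\le K\sqrt n+2n\,\ee[(Y-K)_+].
\]
Take $K=n^{1/4}$ and use $\ee[Y]<\infty$.
\end{proof}

\begin{proposition}\label{proMany}
Along any sequence of equilibria, as $n\to\infty$,
\[
\ee[G^D]=nV+o(n)\qquad\text{and}\qquad \ee[G^C]=o(n).
\]
\end{proposition}

\begin{proof}
We first bound what the players can obtain together. By (\ref{equMargins}),
\[
G^D+\lambda G^C=s\,q\cdot(x-\lambda y)\le\sum_{i=1}^n\abs{x_i-\lambda m_i}+\lambda\abs{q\cdot(y-m)}.
\]
Taking expectations and using Lemma \ref{lemNoise},
\begin{equation}\label{equUpper}
\ee[G^D]+\lambda\,\ee[G^C]\le nV+o(n).
\end{equation}

Next we show that the divider can obtain this much alone. Fix $t\in(0,1)$ and let him play $q_i:=(1-t)\varphi(x_i)-t\in[-1,1]$. In words, he follows the threshold rule and then moves a fraction $t$ of pile 1 into pile 2. By (\ref{equBalanced}) and the law of large numbers for integrable i.i.d.\ variables,
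\[
\frac{q\cdot y}{n}\to-t\,\ee[Y]<0
\qquad\text{and}\qquad
\frac{q\cdot x}{n}\to(1-t)V-t\,\ee[X]
\qquad\text{in }L^1.
\]
The first limit gives $\Pr[s=1]\to1$. The second then shows that his expected margin per good tends to $(1-t)V-t\,\ee[X]$. He does at least as well in equilibrium, and $t$ is arbitrary, so
\begin{equation}\label{equLower}
\ee[G^D]\ge nV-o(n).
\end{equation}
Since $\lambda>0$ and $G^C\ge0$, both claims follow from (\ref{equUpper}) and (\ref{equLower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCrossover} part \ref{itmMany}]
Apply Proposition \ref{proMany} to each game. As the divider, $A$ has expected margin $nV+o(n)$, where $V=\ee\abs{X-\lambda M}>0$ because $X/M$ is nonconstant. As the chooser, $A$ has expected margin $o(n)$.
\end{proof}

\section{Conclusions}\label{secConclusion}

Each side of the crossover has a short explanation. With two goods, the divider profits only by satisfying two mirror-image choosers at once. With many goods, he can forecast the chooser's value for each pile well enough to capture all the gains from their differing tastes.

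The proofs also measure these advantages. With two goods, choosing is worth at least $\frac14(1-\ee[\rho(b)])\,\ee\abs{a_1-a_2}$ more to player $A$ than dividing. With many goods, the divider's expected utility per good tends to $\frac12(\ee[X]+V)$ and the chooser's to $\frac12\ee[Y]$.

Our arguments do not address the range in between. It would be interesting to know for which distributions the preferred role changes exactly once as $n$ grows.

\appendix

\section{Tightness of Theorem \ref{thmCrossover}}\label{appTightness}

These two remarks compare our hypotheses with those of \cite{TZ}. Neither is used in the proof.

\begin{itemize}
\item \textbf{Part \ref{itmTwo} needs a nonconstant critical ratio in both games.} Let $a_1,a_2$ be independent and uniform on $\{1,2\}$, and let $b=(1,1)$. The ratio is nonconstant when $A$ divides and constant when $B$ divides. We claim that every equilibrium division in either game has $q_1+q_2=0$. Suppose not, and name the piles so that $q_1+q_2>0$, meaning that $B$ strictly prefers pile 1. If $A$ is dividing, then $A$ gains by moving a little of pile 1 into pile 2. If $B$ is dividing, then $A$ takes pile 1 for at least one of $a$ and $\bar a$, and for both when $a_1=a_2$. So $B$ has a negative expected margin and would do better with $q=0$.

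It follows that $B$ has margin zero in both roles, and that $A$ has margin at most $\delta(a)$ in both roles. As the divider, $A$ attains $\delta(a)$ by putting the goods in separate piles. Thus neither player strictly prefers to choose. Since the players' names can be interchanged, neither half of the hypothesis can be dropped.

\item \textbf{Positivity does the work of the tail assumption.} The example that motivates the tail assumption in \cite[Appendix G]{TZ} has a divider whose value for a good is zero with probability $0.9$. It therefore already violates positivity. In our terms it has $\lambda=0$, so (\ref{equUpper}) places no restriction on the chooser. For positive values $\lambda$ is positive, however much probability lies near zero.
\end{itemize}

\end{document}
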